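\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\df}{def}

\title{An inverse theorem for the distribution of simplices\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

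\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a nondegenerate quadratic form on $\Fp^d$, where $p$ is an odd
prime. Pham, Shen, and Xue showed that the size needed to force many
congruence classes of $k$-simplices is $p^{(d+k-1)/2}$ when $d-k$ is odd.
We describe the sets that have few simplices below this size, down to the
Erd\H{o}s--Falconer exponent $d/2$. We prove that a set $E$ with
$|E|\ge p^{d/2+\eta}$ either determines almost all classes of $k$-simplices,
or has at least $p^{-\eta}|E|$ points in an affine subspace on which $Q$ has
rank $O(k/\eta^2)$. The rank bound does not depend on $d$, and the exponent
$d/2$ is optimal. If $|E|\ge p^{(d+1)/2+\eps}$, then in the second case a
large part of $E$ is obtained from a set of at most $p^{k+\eps}$ points by
adding isotropic directions. In particular, for sets that are not concentrated
on hyperplanes, every exponent above $\max\{k,(d+1)/2\}$ suffices, even
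when $k$ vertices are pinned. The analogous statements are false over fields
of square order.
\end{abstract}

\section{Introduction}

This paper concerns the structure of large subsets of $\Fp^d$ that determine
few simplices. The known extremal examples are built by adding a totally
isotropic subspace to a set in a space of low dimension. We show that, over
prime fields, this construction accounts for every example whose size
exceeds $p^{d/2}$ by a fixed power of $p$.

\subsection{Results over prime fields}

Put $t_k=\binom{k+1}2$. Throughout, $p$ is an odd prime, $V=\Fp^d$, and $Q$ is
a nondegenerate quadratic form on $V$ with associated bilinear form $B$. The
\emph{Gram matrix} of $(x_0,\ldots,x_k)\in V^{k+1}$ is
$\bigl(B(x_i-x_0,x_j-x_0)\bigr)_{1\le i,j\le k}$, and the simplex is
\emph{nondegenerate} when this matrix is invertible. Witt's theorem identifies
congruence classes of nondegenerate simplices with their Gram matrices. We
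write $\cT_k(E)$ for the set of nondegenerate classes with vertices in $E$, so
that $|\cT_k(E)|\le p^{t_k}$.

The simplex problem asks how large $E$ must be to ensure that
$|\cT_k(E)|\gg p^{t_k}$. For $k=1$ it is the Erd\H{o}s--Falconer distance
problem, where Iosevich and Rudnev \cite{IR} obtained the exponent $(d+1)/2$;
see \cite{PSX1,PSTX} for recent work. For general $k$, Chapman, Erdo\u{g}an,
Hart, Iosevich, and Koh \cite{CEHIK} obtained $(d+k)/2$, and Bennett, Hart,
Iosevich, Pakianathan, and Rudnev \cite{BHIPR} obtained $d-(d-1)/(k+1)$. For
$2\le k\le d-1$, Pham, Shen, and Xue \cite{PSX} improved both exponents to
\[
 \beta_{d,k}=
 \begin{cases}
 \frac{d+k}{2}-\frac{k-1}{k+1},& d-k\text{ even},\\[1mm]
 \frac{d+k-1}{2},& d-k\text{ odd},
 \end{cases}
\]
and proved that the second value is optimal. These results hold over all
finite fields of odd order.

The example that shows optimality is a subspace on which $Q$ has rank $k-1$. A
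grid, on the other hand, is an obstruction only up to the exponent $d/2$, the
threshold in Falconer's distance problem in $\mathbb R^d$ \cite{OAI}. The
bounds above give no information on sets whose size lies between $p^{d/2}$ and
$p^{\beta_{d,k}}$, a range that widens with $k$.

By a \emph{flat} we mean an affine subspace $A=a+W$. We put
$\rank A=\rank(B|_W)$ and $\rad A=W\cap W^\perp$. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $0<\eta\le1$, and $r=2^{17}k/\eta^2$. For every $d$ there are
$c,p_0>0$, depending on $d,k,\eta$, with the following property. If $p\ge p_0$
and $E\subset\Fp^d$ satisfies
\[
 |E|\ge p^{d/2+\eta},
\]
then either
\begin{equation}\label{eq:complete}
 |\cT_k(E)|\ge(1-p^{-c})\,p^{t_k},
\end{equation}
or there is a flat $A$ with $\rank A\le r$ and $|E\cap A|\ge p^{-\eta}|E|$.
\end{theorem}

The size threshold does not depend on $k$, and the rank bound does not depend
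on $d$. Distances in a flat of rank $\rho$ are those of a quadratic space of
dimension $\rho$, so all obstructions above the exponent $d/2+\eta$ come from
bounded dimension. Failure of \eqref{eq:complete} passes to subsets. Repeated
use of the theorem therefore shows that, when \eqref{eq:complete} fails, all
but $p^{d/2+\eta}$ points of $E$ are covered by $O_d(p^\eta\log p)$ flats of
rank at most $r$.

Theorem~\ref{thm:main} has content only for $d>r$. Above the Iosevich--Rudnev
exponent we obtain a more precise description, with no large constants. For
$A=a+W$, let $\pi_A:A\to W/\rad A$ be the map $x\mapsto x-a+\rad A$. Its
fibers are cosets of a totally isotropic subspace.

\begin{theorem}\label{thm:structure}
Let $k\ge2$ and $\eps>0$. There are $c,p_0>0$, depending on $d,k,\eps$, with
the following property. If $p\ge p_0$ and $E\subset\Fp^d$ satisfies
\[
 |E|=p^s\ge p^{(d+1)/2+\eps},
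\]
then either \eqref{eq:complete} holds, or there are a flat $A$ and a set
$E'\subset E\cap A$ such that
\[
 |E'|\ge p^{-\eps}|E|,\qquad |\pi_A(E')|\le p^{k+\eps},\qquad
 \rank A\le 2k+d-2s+4\eps .
\]
\end{theorem}

Both theorems rest on equidistribution results with $k$ pins. For
$\bx=(x_1,\ldots,x_k)\in V^k$, put
\[
 \rho_{\bx}(y)=\bigl(Q(y-x_1),\ldots,Q(y-x_k)\bigr).
\]
Let $\nu_{\bx}$ be the distribution of $\rho_{\bx}(y)$ when $y$ is uniform in
$E$, and define
\[
 D(\bx)=\sum_{v\in\Fp^k}\bigl|\nu_{\bx}(v)-p^{-k}\bigr|,
 \qquad
 \cD_k(E)=\Ex_{\bx\in E^k}D(\bx).
\]
We call $E$ \emph{$\tau$-spread} if no affine hyperplane contains more than
$p^{-\tau}|E|$ of its points.

\begin{theorem}\label{thm:spread}
Let $k\ge2$ and $\eps,\tau>0$, and let $E\subset\Fp^d$ be $\tau$-spread.
Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $|E|\ge p^{\max\{k,(d+1)/2\}+\eps}$;
\item[\rm(b)] $\tau\ge1/16$, $d\ge2^{16}k$, and $|E|\ge p^{d/2+2^{16}k/d}$.
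\end{enumerate}
Then $\cD_k(E)\le p^{-c}$ and \eqref{eq:complete} holds, provided that
$p\ge p_0$. Here $c,p_0>0$ depend only on $d,k,\eps,\tau$.
\end{theorem}

For $k\le(d+1)/2$, part (a) lowers $\beta_{d,k}$ by at least $(k-2)/2-\eps$.
For $k\ge(d+1)/2$, its exponent $k$ is optimal for the pinned conclusion,
because $\rho_{\bx}$ takes at most $|E|$ values. A Cartesian product $S^d$
with $|S|\ge p^{1/2}$ is $\frac12$-spread, so the theorem applies to products
with no further hypothesis. For such sets Pham, Pham, and Vinh \cite{PPV} had
obtained the exponent $kd/(k+1-1/d)$.

In Section~\ref{sec:sharp} we show that $d/2$ cannot be lowered in
Theorem~\ref{thm:main}, and that the exponent $k$ in
Theorem~\ref{thm:structure} cannot be lowered below $k-1+1/k$. We also show
that all three theorems fail over fields of square order. We do not prove
that $r$ can be taken independent of $\eta$, which would give the exact
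exponent $d/2$ for spread sets in a fixed large dimension. We make no claim
about the Euclidean problem.

\subsection{Main ideas}

Lift $E$ to the paraboloid by $y\mapsto(y,Q(y))$, and let $u$ be the Fourier
transform of the lifted measure. The Fourier coefficients of $\nu_{\bx}$ are,
in modulus, the values of $u$ on the span of the vectors $(x_i,1)$. We must
therefore bound the mass of $|u|^2$ on a flat spanned by points of $E$.

The geometric input is a theorem of Beck type \cite{Beck}. Unless $E$
concentrates on a flat, a typical flat spanned by $E$ contains only $p^{o(1)}$
points of $E$. Euclidean results of this kind are due to Orponen, Shmerkin, and
Wang \cite{OSW}, Ren \cite{Ren}, and Bright, Ortiz, and Zakharov \cite{BOZ}.
We need a version that also covers atypical tuples, with a loss that is linear
in the logarithm of their rarity (Proposition~\ref{prop:beck}). We derive it
from the recent Szemer\'edi--Trotter theorem over prime fields
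\cite{Lewko,MX}. This is the only place where primality is used. It follows
that a fixed frequency lies in a typical span with probability at most about
$1/|E|$, whatever the value of $k$. Plancherel's theorem then gives the
exponent $(d+1)/2$.

To approach $d/2$ we separate large and small Fourier coefficients. The large
ones are controlled by the Fourier decay of the paraboloid. For the small ones
we take a high moment, in the spirit of Shkredov's work on large spectra
\cite{Shkredov}. This replaces $k$ pins by $Jk$ pins and produces many
significant frequencies in each span. By Plancherel's theorem, these
frequencies must be shared by many spans. Two spans that share a frequency then
generate a flat containing too many points of $E$.

Finally, if $E$ does concentrate on a flat, we pass to that flat, factor out
its radical, and repeat. This use of isotropic quotients comes from
\cite{PSX1,PSX}. There the quotient is found by averaging over isotropic lines.
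Here it is supplied by the failure of equidistribution.

\section{Preliminaries}

\subsection{Flats and their quotients}

Let $A=a+W$ have rank $\rho$. The form $Q$ induces a nondegenerate form on the
$\rho$-dimensional space $W/\rad A$, and $\pi_A$ preserves Gram matrices.
Thus $|\cT_k(E)|\ge|\cT_k(\pi_A(E'))|$ for $E'\subset E\cap A$, and the
preimage of a flat under $\pi_A$ is a flat of the same rank. Since
$\rad A\subset W^\perp$, we have
\begin{equation}\label{eq:rad}
 \dim\rad A\le\frac{d-\rho}2 .
\end{equation}

\subsection{Distance vectors and Fourier estimates}

\begin{lemma}\label{lem:star}
For every nonempty $E\subset V$,
\[
 |\cT_k(E)|\ge\bigl(1-k\cD_k(E)-O_k(1/p)\bigr)p^{t_k}.
\]
\end{lemma}

\begin{proof}
Let $\omega_l$ be the distribution of $(Q(x_i-x_j))_{0\le i<j\le l}$, where
$x_0,\ldots,x_l$ are independent and uniform in $E$. Condition on
$x_0,\ldots,x_{l-1}$. This shows that the $\ell^1$ distance from $\omega_l$ to
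the product of $\omega_{l-1}$ with the uniform measure on $\Fp^l$ is at most
$\cD_l(E)$. Taking marginals gives $\cD_l(E)\le\cD_k(E)$ for $l\le k$. Hence
$\omega_k$ is within $k\cD_k(E)$ of the uniform measure. Polarization is a
bijection between distance vectors and symmetric matrices, and
$O_k(p^{t_k-1})$ of those matrices are singular.
\end{proof}

Fix a nontrivial additive character $\chi$ of $\Fp$. For
$\xi=(v,t)\in V\times\Fp$, put
\[
 u_E(\xi)=\Ex_{y\in E}\,\chi\bigl(tQ(y)-2B(v,y)\bigr).
\]
Write $\wt x=(x,1)$. For $a\in\Fp^n$ and $\bx\in V^n$, write
$a\cdot\wt\bx=\sum_ia_i\wt x_i$. Expanding $Q(y-x_i)$ gives
\begin{equation}\label{eq:coeff}
 \Bigl|\Ex_{y\in E}\,\chi\Bigl(\sum_ia_iQ(y-x_i)\Bigr)\Bigr|
 =|u_E(a\cdot\wt\bx)| .
\end{equation}
The second estimate in the next lemma is the usual $TT^*$ argument for the
paraboloid, as in \cite{MT}.

\begin{lemma}\label{lem:fourier}
For every $\Lambda\subset V\times\Fp$,
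\begin{align}
 \sum_{\xi\in\Lambda}|u_E(\xi)|^2&\le\frac{p^{d+1}}{|E|},\label{eq:planch}\\
 \sum_{\xi\in\Lambda}|u_E(\xi)|^2&\le\frac{p^d+p^{d/2}|\Lambda|}{|E|}.
 \label{eq:sieve}
\end{align}
\end{lemma}

\begin{proof}
The first bound is Plancherel's theorem. For the second, consider the functions
$y\mapsto\chi(tQ(y)-2B(v,y))$ in $\ell^2(V)$, for $(v,t)\in\Lambda$. Each has
squared norm $p^d$. The inner product of two different ones is either zero or
a Gauss sum of modulus $p^{d/2}$. Their Gram matrix thus has norm at most
$p^d+p^{d/2}|\Lambda|$. Now test these functions against $\mathbf1_E/|E|$.
\end{proof}

\subsection{Coarse dimension}\label{sec:coarse}

We argue by contradiction along sequences of primes. To avoid repeated
pigeonholing we use Hrushovski's coarse pseudofinite dimension
\cite{Hrushovski}. The facts below can be found in \cite[Section~2]{BB}.

Let $p$ tend to infinity along a sequence, and let $\F$ be the ultraproduct of
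the fields $\Fp$ along a nonprincipal ultrafilter. Limits and $o(1)$ terms
refer to this ultrafilter. If $X\subset\F^m$ is the ultraproduct of sets
$X_p$, put
\[
 \delta(X)=\lim\log_p|X_p| .
\]
We use the same letter for a sequence of sets and for its ultraproduct. We work
in a countable language containing the ring operations and the finitely many
sets under discussion, enlarged as in \cite{BB} so that $\delta$ is continuous.
Subspaces, and points of projective quotient spaces, are coded by tuples.

For finite tuples $a$ and $C$, let $\delta(a/C)$ be the infimum of $\delta(X)$
over the $C$-definable sets $X$ that contain $a$. This quantity behaves like a
conditional entropy to base $p$. Juxtaposition denotes concatenation. We call
$a'$ a \emph{copy} of $a$ over $C$ if they have the same type over $C$. Put
\[
 I(a;b/C)=\delta(a/C)-\delta(a/bC),
\]
and call $a$ and $b$ \emph{independent} over $C$ if this is zero. We omit $C$
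when it is empty.

\begin{enumerate}
\item[(D1)] We have $\delta(ab/C)=\delta(a/C)+\delta(b/aC)$. The value
$\delta(a/C)$ depends only on the type of $aC$, does not increase when $C$ is
enlarged, and is zero if $a$ is definable from $C$. Consequently, $I$ is
symmetric and nonnegative and obeys the chain rule.
\item[(D2)] Every nonempty $C$-definable set $X$ contains a point $a$ with
$\delta(a/C)=\delta(X)$.
\item[(D3)] Let $b'$ be a copy of $b$ over $C$. For any tuples $a$ and $C'$
there is $a'$ such that $a'b'$ is a copy of $ab$ over $C$ and
$I(a';C'/b'C)=0$.
\end{enumerate}

We use the following incidence theorem of Lewko \cite{Lewko}; see also Miao and
Xie \cite{MX}.

\begin{theorem}\label{thm:ST}
The number of incidences between $m$ points and $n$ lines in $\Fp^2$ is
\[
 O\bigl((mn)^{2/3}+m+n+mn/p\bigr).
\]
\end{theorem}

The same bound holds in a projective plane, which is covered by three affine
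charts. Let $x$ be a point on a line $\ell$ in a $C$-definable projective plane
over $\F$, and put $P=\delta(x/C)$ and $L=\delta(\ell/C)$. Apply the theorem to
$C$-definable sets containing $x$ and $\ell$ whose dimensions are arbitrarily
close to $P$ and $L$. We obtain
\begin{equation}\label{eq:ST}
 \delta(x\ell/C)\le\max\bigl\{\tfrac23(P+L),\ P,\ L,\ P+L-1\bigr\}.
\end{equation}

\section{Points on spanned flats}

\subsection{Rich lines}

In this subsection we work in a projective space over $\F$. A fixed tuple of
parameters, over which the space is defined, is omitted from the notation. Let
$x$ be a point on a line $\ell$, and put
\begin{equation}\label{eq:seg}
 s=\delta(x),\qquad e=\delta(x/\ell),\qquad \gamma=2s-2e-\delta(\ell).
\end{equation}
Assume that $e>0$. Let $x'$ and $x''$ be copies of $x$ over $\ell$, each
independent over $\ell$ from the points chosen before it. The points $x,x',x''$
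are distinct, so any two of them determine $\ell$. Hence $\gamma=I(x;x')\ge0$.

Informally, we have $p^s$ points, and a proportion $p^{-\gamma}$ of the pairs
lie on lines with $p^e$ points. We show that this forces concentration on a
subspace.

\begin{lemma}\label{lem:walk}
If $e>\gamma$, then there are a subspace $F$ and a copy $y$ of $x$ such that
\[
 y\in F,\qquad \dim F\le\frac{s}{e-\gamma},\qquad I(y;F)\le\gamma .
\]
\end{lemma}

\begin{proof}
We construct tuples $C_m$ of $m+1$ points, with span $F_m$, and copies
$z_m\in F_m$ of $x$, such that
\begin{equation}\label{eq:walk}
 \delta(z_m/C_m)\ge m(e-\gamma).
\end{equation}
Start with $z_0=x$ and $C_0=(x)$. Given $z_m$ and $C_m$, use (D3) to choose
$(\ell_m,y_m,z_{m+1})$ independent of $C_m$ over $z_m$, in such a way that
$(z_m,\ell_m,y_m,z_{m+1})$ is a copy of $(x,\ell,x',x'')$. Then
\[
 I(y_m;z_mC_m)=\gamma,\qquad \delta(z_{m+1}/z_my_mC_m)=e .
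\]
If $y_m\in F_m$, take $F=F_m$ and $y=y_m$. The dimension bound follows from
\eqref{eq:walk}, whose left side is at most $s$.

Otherwise put $C_{m+1}=C_my_m$. The line through $y_m$ and $z_{m+1}$ meets
$F_m$ only at $z_m$, so $z_m$ is definable from $z_{m+1}C_{m+1}$. Therefore
\[
 \delta(z_{m+1}/C_{m+1})=\delta(z_m/C_{m+1})+e
 \ge\delta(z_m/C_m)-\gamma+e .
\]
This gives \eqref{eq:walk} for $m+1$. Since $e>\gamma$, the construction must
stop.
\end{proof}

When $e$ is small, the subspace in Lemma~\ref{lem:walk} is too large to be
useful. The incidence theorem lets us replace $e$ by a number close to $1$.

\begin{lemma}\label{lem:lines}
If $\gamma\le1/8$ and $e>3\gamma$, then there are a subspace $F$ and a copy $y$
of $x$ such that
\[
 y\in F,\qquad \dim F\le1+(1+8\gamma)s,\qquad I(y;F)\le3\gamma .
\]
\end{lemma}

\begin{proof}
We have $\delta(\ell/x)=s-e-\gamma$. If this is zero, then $I(x;\ell)=\gamma$,
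and we take $F=\ell$ and $y=x$. So assume that it is positive.

Choose two copies $(\ell_1,y_1)$ and $(\ell_2,y_2)$ of $(\ell,x')$ over $x$,
independent over $x$. The two lines are distinct and span a plane $\Pi$.
Independence gives
\[
 I(y_2;x\ell_1)=I(y_1;x\ell_2)=\gamma,\qquad \delta(y_i/\ell_i\Pi)=e .
\]
After exchanging the indices if necessary, we may assume that
$\delta(y_2/\Pi)\ge\delta(y_1/\Pi)$. Put
\[
 P=\delta(y_2/\Pi),\qquad L=\delta(\ell_2/\Pi).
\]

We first bound $P$ from below. Let $y'$ be a copy of $y_2$ over
$x\ell_1\ell_2$, independent of $y_2$ over that tuple. The plane $\Pi$ is
spanned by $\ell_1$ and $y_2$, and $x$ is the point where $\ell_1$ meets the
line through $y_2$ and $y'$. Hence
\begin{equation}\label{eq:P}
 P\ge\delta(y'/\ell_1y_2)=\delta(x/\ell_1y_2)+e\ge2e-\gamma .
\end{equation}
Since $L+e=\delta(y_2\ell_2/\Pi)\ge P$, it follows that $L>0$.

Next we bound $L$ from below. Choose copies $w_1,w_2$ of $y_2$ over $\Pi$, with
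$w_1$ independent of $y_2\ell_2$ over $\Pi$ and $w_2$ independent of
$w_1y_2\ell_2$ over $\Pi$. They span a line $\ell'$, and
\[
 \delta(\ell_2/\ell'\Pi)=L>0,\qquad \delta(y_2/\ell_2\ell'\Pi)=e>0 .
\]
The first relation shows that $\ell'\ne\ell_2$, and the second then shows that
$y_2\notin\ell'$. Thus $w_1,w_2,y_2$ span $\Pi$, and
$\delta(\Pi)+3P\le3s$. On the other hand, $\ell_2$ and $y_1$ also span $\Pi$,
so
\begin{equation}\label{eq:PiL}
 \delta(\Pi)+L=\delta(\ell_2y_1)-\delta(y_1/\ell_2\Pi)
 \ge(2s-2e-\gamma)+(s-\gamma)-P .
\end{equation}
Together these inequalities give
\begin{equation}\label{eq:L}
 L\ge2P-2e-2\gamma .
\end{equation}

Apply \eqref{eq:ST} to $y_2\in\ell_2$ over $\Pi$. Its left side is $L+e$, which
exceeds $L$. By \eqref{eq:P} and \eqref{eq:L},
\[
 L+e-P\ge e-3\gamma>0,\qquad 3(L+e)-2(P+L)\ge e-2\gamma>0 .
\]
Only the last term of the maximum remains, so $P\ge e+1$. Using \eqref{eq:L}
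again, we obtain
\[
 e':=\delta(\ell_2/y_2\Pi)=L+e-P\ge1-2\gamma .
\]

Now add $y_2$ to the parameters and project from $y_2$. In the quotient space,
$\ell_2$ is a point on the line $\Pi$. The quantities \eqref{eq:seg} for this
pair are $s'=s-e-\gamma$, the number $e'$ above, and
\begin{align*}
 \gamma'&=2s'-2e'-(\delta(\Pi)+P-s)\\
 &=3s-4e-2\gamma+P-L-(\delta(\Pi)+L)\le2\gamma,
\end{align*}
where the inequality follows from \eqref{eq:PiL} and \eqref{eq:L}.
Lemma~\ref{lem:walk} gives a subspace $F$ through $y_2$ with
\[
 \dim F\le1+\frac{s}{1-4\gamma}\le1+(1+8\gamma)s .
\]
It also gives a copy $\ell^*\subset F$ of $\ell_2$ over $y_2$ with
$I(\ell^*;F/y_2)\le2\gamma$. Choose $y$, independent of $F$ over $y_2\ell^*$,
so that $(y_2,\ell^*,y)$ is a copy of $(x,\ell,x')$. Then $y\in F$ and
\[
 I(y;F)\le I(y;y_2)+I(\ell^*;F/y_2)\le3\gamma .\qedhere
\]
\end{proof}

\subsection{Rich flats}

Let $E\subset\F^d$ be definable without parameters, with $\delta(E)=s>0$. The
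\emph{deficiency} of a tuple $\bx\in E^m$ is
\[
 \df(\bx)=ms-\delta(\bx)\ge0 .
\]
We write $\aff(\bx)$ for the flat spanned by the points of $\bx$.

\begin{proposition}\label{prop:beck}
Let $N\ge1$ and $0<\gamma_0\le1/8$. Suppose that
\begin{equation}\label{eq:nc}
 \delta(E\cap A)<s-3\gamma_0
 \quad\text{for every flat $A$ with }\dim A\le N-1+(1+8\gamma_0)s .
\end{equation}
Then, for every $m\le N$ and every $\bx\in E^m$,
\[
 \delta\bigl(E\cap\aff(\bx)\bigr)\le\frac{\df(\bx)}{\gamma_0}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. Put $K=\delta(E\cap\aff(\bx))$. There is nothing to
prove if $K=0$, and this covers the case $m=1$.

Assume that $K>0$. Let $A\subset\aff(\bx)$ be a flat of least dimension with
$\delta(E\cap A)=K$, and put $j=\dim A+1$, so that $2\le j\le m$. By (D2),
choose $z_1,\ldots,z_{j-1}\in E\cap A$ with $\delta(z_i/Az_1\cdots z_{i-1})=K$.
Put $C=(z_1,\ldots,z_{j-2})$, and let $z_j$ be a copy of $z_{j-1}$ over $AC$,
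independent of $z_{j-1}$ over $AC$. By the minimality of $A$, no $z_i$ lies in
the span of its predecessors. Thus $\bz=(z_1,\ldots,z_j)$ spans $A$, and
$\delta(\bz)=\delta(A)+jK$.

The flat $\aff(\bx)$ is spanned by $A$ and at most $m-j$ of the points $x_i$.
The other points $x_i$ lie in $E\cap\aff(\bx)$. Since $K\le s$, this gives
$\delta(\bx/A)\le(m-j)s+jK$, and hence
\begin{equation}\label{eq:defz}
 \df(\bz)\le\df(\bx).
\end{equation}

Work over $C$ and project from $\aff(C)$. If $j=2$, we only pass to the
projective closure. Let $\bar z$ be the image of $z_{j-1}$, let $\ell$ be the
image of $A$, which is a line, and put $e=\delta(\bar z/\ell C)\le1$. The flat
$\aff(z_1,\ldots,z_{j-1})$ is definable from $\bar zC$. By the inductive
hypothesis,
\[
 K=e+\delta(z_{j-1}/\bar zAC)\le e+\frac{\df(z_1,\ldots,z_{j-1})}{\gamma_0}.
\]
Put $g=s-\delta(z_j/Cz_{j-1})$, so that $\df(\bz)=\df(z_1,\ldots,z_{j-1})+g$.
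In view of \eqref{eq:defz}, it is enough to prove that $e\le g/\gamma_0$.

Suppose that $e>g/\gamma_0$. Then $g<\gamma_0$ and $e>8g$. Let $\gamma$ be the
quantity \eqref{eq:seg} for the pair $\bar z\in\ell$ over $C$. The image of
$z_j$ is an independent copy of $\bar z$ over $\ell C$, so
\begin{equation}\label{eq:gam}
 \gamma\le I(z_{j-1};z_j/C)=\delta(z_{j-1}/C)-s+g\le g .
\end{equation}
Lemma~\ref{lem:lines} gives a subspace $F$ of the quotient and a copy
$\bar y\in F$ of $\bar z$ over $C$, with $\dim F\le1+(1+8\gamma_0)s$ and
$I(\bar y;F/C)\le3\gamma$. Choose $y$, independent of $F$ over $\bar yC$, so
that $(\bar y,y)$ is a copy of $(\bar z,z_{j-1})$ over $C$. Then
$y\in E\cap A'$, where $A'$ is the affine part of the preimage of $F$. This
flat has dimension at most $j-1+(1+8\gamma_0)s$. By \eqref{eq:gam},
\[
 \delta(E\cap A')\ge\delta(y/FC)\ge\delta(z_{j-1}/C)-3\gamma
 \ge s-g-2\gamma\ge s-3\gamma_0 .
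\]
This contradicts \eqref{eq:nc}.
\end{proof}

\begin{corollary}\label{cor:hit}
Assume \eqref{eq:nc}. Let $m\le N$, and let $\bx\in E^m$ satisfy
$\df(\bx)=0$. Then $\wt x_1,\ldots,\wt x_m$ are linearly independent. If
$\xi=a\cdot\wt\bx$ with $a_i\ne0$, then
\[
 \delta\bigl(x_i/\xi,(x_l)_{l\ne i}\bigr)=0,\qquad
 I(\xi;\bx)\ge s,\qquad
 \delta(\xi/\bx)=\delta(a/\bx).
\]
\end{corollary}

\begin{proof}
Every subtuple of $\bx$ has deficiency zero, so its span meets $E$ in a set of
dimension zero. Since $\delta(x_i/(x_l)_{l\ne i})=s>0$, no $x_i$ lies in the
span of the others. This proves linear independence. It follows that $a$ and
$\xi$ determine each other over $\bx$, which gives the last identity. If
$a_i\ne0$, then $\aff(\bx)$ is definable from $\xi$ and $(x_l)_{l\ne i}$. This
gives the first identity, and hence $\delta(\bx/\xi)\le(m-1)s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}

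In both proofs below we suppose that no constants $c,p_0$ have the required
property. We then obtain a sequence of primes $p\to\infty$, with forms and sets
satisfying the hypotheses, for which
\begin{equation}\label{eq:fail}
 \cD_k(E)\ge p^{-o(1)} .
\end{equation}
We use the notation of Section~\ref{sec:coarse} and put $s=\delta(E)$.

\subsection{The exponent $\max\{k,(d+1)/2\}$}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(a)]
By Lemma~\ref{lem:star}, it is enough to bound $\cD_k(E)$. We may assume that
$\eps\le1$. Suppose that \eqref{eq:fail} holds. Since $D(\bx)\le2$, there is a
set $X\subset E^k$ of density $p^{-o(1)}$ on which $D(\bx)\ge p^{-o(1)}$.

We first thin the set of pins. Put
\[
 \sigma=\min\{s,d-k+1\}-\eps/2>0,\qquad \tau'=\min\{\tau,\sigma/3\},
\]
and let $P$ be a uniformly random subset of $E$ with $\lfloor p^\sigma\rfloor$
elements. With probability at least $p^{-o(1)}$, the set $X\cap P^k$ has
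density $p^{-o(1)}$ in $P^k$. By Hoeffding's inequality, a given hyperplane
contains more than $2p^{-\tau'}|P|$ points of $P$ with probability at most
$\exp(-p^{\sigma/3})$. There are at most $p^{d+1}$ hyperplanes. We can
therefore fix $P$ so that $\delta(X\cap P^k)=k\sigma$ and
$\delta(P\cap H)\le\sigma-\tau'$ for every hyperplane $H$. Since
$k-1+\sigma<d$, the set $P$ satisfies \eqref{eq:nc} with $N=k$, with $\sigma$
in place of $s$, and with a sufficiently small $\gamma_0$.

By Cauchy--Schwarz, Plancherel's theorem, and \eqref{eq:coeff},
\[
 D(\bx)^2\le\sum_{a\ne0}|u_E(a\cdot\wt\bx)|^2 .
\]
Dyadic pigeonholing gives $\lambda\in[p^{-k},1]$ and $X'\subset X\cap P^k$,
with $\delta(X')=k\sigma$, such that for every $\bx\in X'$ the set
\[
 T(\bx)=\{a\ne0:|u_E(a\cdot\wt\bx)|\ge\lambda\}
\]
has at least $p^{-o(1)}\lambda^{-2}$ elements.

By (D2), choose $\bx\in X'$ with $\delta(\bx)=k\sigma$, and then $a\in T(\bx)$
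with $\delta(a/\bx)=\delta(T(\bx))=:\alpha$. Put $\xi=a\cdot\wt\bx$.
Corollary~\ref{cor:hit}, applied to $P$, gives $\delta(\xi)\ge\alpha+\sigma$.
On the other hand, $\xi$ lies in the set $\{|u_E|\ge\lambda\}$, which has
dimension at most $d+1-s+\alpha$ by \eqref{eq:planch}. Hence
$s+\sigma\le d+1$. But the hypothesis gives
\[
 s+\sigma=\min\{2s,\ s+d-k+1\}-\eps/2\ge d+1+\eps/2,
\]
a contradiction.
\end{proof}

\subsection{The exponent $d/2+\eta$}

\begin{proposition}\label{prop:half}
Let $0<\eta\le1$, $d\ge2^{16}k/\eta$, and $\gamma=2^{10}k/(\eta d)$. Suppose
that
\[
 p^{d/2+\eta}\le|E|\le p^{d/2+1},
\]
and that no flat of dimension at most $3d/4$ contains more than
$p^{-4\gamma}|E|$ points of $E$. Then $\cD_k(E)\le p^{-c}$ for $p\ge p_0$,
where $c,p_0>0$ depend only on $d,k,\eta$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:fail} holds. Put $J=\lfloor d/(32k)\rfloor$ and $n=Jk$.
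Then
\begin{equation}\label{eq:param}
 \gamma\le\frac1{64},\qquad n\le\frac d{32},\qquad
 \frac{J\eta}8\ge\frac{\eta d}{512k}=\frac2\gamma .
\end{equation}
Also $2n+(1+8\gamma)s\le\frac d{16}+\frac98(\frac d2+1)\le\frac{3d}4$. Thus
\eqref{eq:nc} holds with $N=2n$ and $\gamma_0=\gamma$.

\emph{Step 1: a typical tuple of pins has no large Fourier coefficient.}
Let $\Lambda=\{|u_E|>p^{-\eta/3}\}$. By \eqref{eq:sieve},
\[
 p^{-2\eta/3}|\Lambda|\le p^{d/2-\eta}+p^{-\eta}|\Lambda|,
\]
so $\delta(\Lambda)<d/2<s$. Call $\bx\in E^k$ \emph{bad} if
$a\cdot\wt\bx\in\Lambda$ for some $a\ne0$. By Corollary~\ref{cor:hit}, no bad
tuple has deficiency zero. By (D2), the bad tuples therefore form a set of
dimension less than $ks$, and their contribution to \eqref{eq:fail} is
negligible.

\emph{Step 2: test functions with small coefficients.}
Suppose that $\bx$ is not bad. Let $g$ be the sign of $\nu_{\bx}-p^{-k}$, and
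write $g(v)=\sum_a\wh g(a)\chi(a\cdot v)$, so that $\sum_a|\wh g(a)|^2\le1$.
Decompose
\[
 g=\wh g(0)+g_1+h_{\bx},
\]
where $g_1$ consists of the terms with $a\ne0$ and $|\wh g(a)|>p^{-\eta/8}$.
These three functions are real, and $\sum_a|\wh g_1(a)|\le p^{\eta/8}$. Since
$\bx$ is not bad, \eqref{eq:coeff} gives
\[
 \bigl|\Ex_{y\in E}\,g_1(\rho_{\bx}(y))\bigr|\le p^{\eta/8-\eta/3},\qquad
 \Ex_{y\in E}\,g_1(\rho_{\bx}(y))^2\le1+p^{\eta/4-\eta/3}\le2 .
\]
The function $g-\wh g(0)$ is bounded by $2$ and has mean $D(\bx)$ with respect
to $\nu_{\bx}$. Hence
\[
 \Ex_{y\in E}\,h_{\bx}(\rho_{\bx}(y))\ge D(\bx)-p^{-\eta/5},\qquad
 \Ex_{y\in E}\,h_{\bx}(\rho_{\bx}(y))^2\le12 .
\]
For bad $\bx$, put $h_{\bx}=0$. Define
\[
 w_1(y)=\Ex_{\bx\in E^k}h_{\bx}(\rho_{\bx}(y)),\qquad
 w_2(y)=\Ex_{\bx\in E^k}h_{\bx}(\rho_{\bx}(y))^2 .
\]
Then $\kappa:=\Ex_{y\in E}w_1(y)\ge p^{-o(1)}$. Moreover,
$\Ex_{y\in E}w_2(y)\le12$ and $w_1^2\le w_2$. Put $M=(48/\kappa)^2$ and
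\[
 E_1=\{y\in E:\ w_1(y)\ge\kappa/4,\ w_2(y)\le M\}.
\]
The points with $w_2>M$ contribute at most $12/\sqrt M=\kappa/4$ to the mean of
$w_1$. The other points outside $E_1$ contribute at most $\kappa/4$. Since
$w_1\le48/\kappa$ on $E_1$, it follows that $|E_1|\ge\kappa^2|E|/96$. Thus
$\delta(E_1)=s$.

\emph{Step 3: amplification.}
For $\bx=(\bx^1,\ldots,\bx^J)\in(E^k)^J=E^n$, put
\[
 Z(\bx)=\Ex_{y\in E_1}\prod_{l=1}^Jh_{\bx^l}(\rho_{\bx^l}(y)).
\]
Then
\[
 \Ex_{\bx}Z=\Ex_{y\in E_1}w_1(y)^J\ge(\kappa/4)^J,\qquad
 \Ex_{\bx}Z^2\le\Ex_{y\in E_1}w_2(y)^J\le M^J .
\]
By Cauchy--Schwarz, $Z\ge p^{-o(1)}$ on a subset of $E^n$ of density
$p^{-o(1)}$. Expanding each factor and using \eqref{eq:coeff}, we have
\[
 Z(\bx)\le\sum_{a\in\Fp^n\setminus\{0\}}b_{\bx}(a)\,|u_{E_1}(a\cdot\wt\bx)|,
 \qquad
 0\le b_{\bx}\le p^{-J\eta/8},\qquad \sum_ab_{\bx}(a)^2\le1 .
\]
The terms with $|u_{E_1}|<p^{-n}$ contribute at most $p^{-n/2}$. Dyadic
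pigeonholing therefore gives $\lambda\in[p^{-n},1]$ and $X\subset E^n$, with
$\delta(X)=ns$, such that for every $\bx\in X$,
\[
 \lambda\sum_{a\in T(\bx)}b_{\bx}(a)\ge p^{-o(1)},\qquad
 T(\bx):=\{a\ne0:|u_{E_1}(a\cdot\wt\bx)|\ge\lambda\}.
\]
The two bounds on $b_{\bx}$ imply that
\[
 |T(\bx)|\ge p^{-o(1)}\max\{\lambda^{-2},\,p^{J\eta/8}\}.
\]

Choose $\bx\in X$ with $\df(\bx)=0$, and $a\in T(\bx)$ with
$\delta(a/\bx)=\delta(T(\bx))=:\alpha$. Put $\xi=a\cdot\wt\bx$. By
\eqref{eq:planch} for $E_1$, we have $\delta(\xi)\le d+1-s+\alpha$. Together
with Corollary~\ref{cor:hit} and \eqref{eq:param}, this gives
\begin{equation}\label{eq:xi}
 \delta(\xi/\bx)=\alpha\ge\frac2\gamma,\qquad I(\xi;\bx)\le d+1-s\le s+1 .
\end{equation}

\emph{Step 4: a rich flat.}
After reordering, assume that $a_n\ne0$. Let $\bx'$ be a copy of $\bx$ over
$\xi$, independent of $\bx$ over $\xi$, and put
$\by=(x_1',\ldots,x_{n-1}')$. Corollary~\ref{cor:hit} gives
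$I(\xi;x_n'/\by)=s$. Hence $I(\xi;\by)\le1$ by \eqref{eq:xi}. Independence over
$\xi$ now gives
\[
 I(\bx;\by)+I(\xi;\by/\bx)=I(\xi\bx;\by)=I(\xi;\by)\le1 .
\]
Consequently,
\[
 \df(\bx\by)=I(\bx;\by)\le1,\qquad \delta(\xi/\bx\by)\ge\alpha-1 .
\]

The $2n-1$ points of $\bx\by$ are affinely independent. Indeed, if one of them
lay in the span of the others, the deficiency would be at least $s-2n>1$. It
follows that the linear spans of $\wt\bx$ and $\wt\bx'$ intersect exactly in
$\F\xi$. Thus $\delta(\xi/\bx\bx')\le1$, and
\[
 \delta(x_n'/\bx\by)\ge\delta(\xi/\bx\by)-\delta(\xi/\bx\bx')\ge\alpha-2 .
\]
The vector $\wt x_n'$ lies in the span of $\xi$ and $\wt\by$, so
$x_n'\in E\cap\aff(\bx\by)$. Proposition~\ref{prop:beck} therefore gives
$\alpha-2\le1/\gamma$. This contradicts \eqref{eq:xi}, since $1/\gamma\ge64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}(b)]
If $|E|>p^{d/2+1}$, then part (a) applies. Otherwise use
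Proposition~\ref{prop:half} with $\eta=2^{16}k/d$, for which $4\gamma=1/16$,
followed by Lemma~\ref{lem:star}.
\end{proof}

\section{Isotropic quotients and proofs of Theorems~\ref{thm:main}
and~\ref{thm:structure}}

We call a subset of a flat $A$ \emph{balanced} if its nonempty fibers under
$\pi_A$ have the same size up to a factor of $2$. Every subset of $A$ contains
a balanced subset of proportion $\gg_d1/\log p$. In this section $p$ is large,
and $c$ is smaller than each of the finitely many constants supplied by
earlier results in dimensions at most $d$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\tau=\eps/(4d)$, and start with $A=V$ and $E'=E$. Replace $E'$ by a large
balanced subset. If a proper subflat of $A$ contains more than $p^{-\tau}|E'|$
points of $E'$, replace $A$ by this subflat, restrict $E'$ to it, and repeat.
There are at most $d$ such restrictions. At the end,
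$|E'|\ge p^{-\eps/2}|E|$.

Let $\rho=\rank A$ and $\bar E=\pi_A(E')$. By \eqref{eq:rad},
\begin{equation}\label{eq:image}
 |\bar E|\ge p^{s-\eps/2-(d-\rho)/2}\ge p^{(\rho+1)/2+\eps/2}.
\end{equation}
The preimage of a hyperplane under $\pi_A$ is a proper subflat of $A$. Since
$E'$ is balanced, every hyperplane contains at most $2p^{-\tau}|\bar E|$ points
of $\bar E$. Hence $\bar E$ is $\tau/2$-spread.

If $|\bar E|>p^{k+\eps}$, then Theorem~\ref{thm:spread}(a) applies to $\bar E$
in dimension $\rho$, and \eqref{eq:complete} follows. Otherwise $E'$ and $A$
satisfy the second alternative, and the rank bound follows from the first
inequality in \eqref{eq:image}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:complete} fails. We construct nondegenerate quadratic
spaces $V_i$ of dimension $d_i$ and sets $E_i\subset V_i$ for which
\eqref{eq:complete} also fails. Start with $V_0=V$ and $E_0=E$, and write
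$|E_i|=p^{d_i/2+\theta_i}$, so that $\theta_0\ge\eta$.

Suppose that $d_i>r$ and $\eta/2\le\theta_i\le1$. Apply
Proposition~\ref{prop:half} with $\eta/2$ in place of $\eta$, which is allowed
because $r\ge2^{17}k/\eta$. By Lemma~\ref{lem:star}, its conclusion cannot hold
for $E_i$. Hence there is a flat $A_i\subset V_i$ with
\[
 \dim A_i\le\frac{3d_i}4,\qquad |E_i\cap A_i|>p^{-b_i}|E_i|,\qquad
 b_i=\frac{2^{13}k}{\eta d_i}.
\]
Let $E_{i+1}$ be the image under $\pi_{A_i}$ of a large balanced subset of
$E_i\cap A_i$, and let $V_{i+1}$ be the target of $\pi_{A_i}$. Then
$d_{i+1}\le3d_i/4$, and \eqref{eq:rad} gives
\[
 \theta_{i+1}\ge\theta_i-b_i-o(1).
\]
Moreover, if a flat in $V_{i+1}$ contains a proportion $\varphi$ of $E_{i+1}$,
then its preimage has the same rank and contains a proportion at least
$\varphi\,p^{-b_i-o(1)}$ of $E_i$.

The dimensions at which a step is made exceed $r$ and decrease geometrically.
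Therefore
\[
 \sum_ib_i\le\frac{2^{15}k}{\eta r}=\frac\eta4 .
\]
In particular, $\theta_i\ge\eta/2$ throughout. The construction thus stops at
an index $i$ with $d_i\le r$ or $\theta_i>1$.

In the first case, $V_i$ itself is a flat of rank at most $r$ containing $E_i$.
In the second case, Theorem~\ref{thm:structure} with $\eps=\eta/4$ gives a flat
of rank at most $2k$ that contains a proportion at least $p^{-\eta/4}$ of
$E_i$. Taking preimages, we obtain in both cases a flat in $V$ of rank at most
$r$ that contains a proportion at least $p^{-\eta/2-o(1)}\ge p^{-\eta}$ of $E$.
\end{proof}

\section{Sharpness examples}\label{sec:sharp}

The first two examples are lattice constructions of the kind used in
\cite{BHIPR,GILP}. We use the following observation. If $E$ is a Cartesian
product whose factors each have at least $L$ elements, then a flat of
codimension $j$ contains at most $L^{-j}|E|$ points of $E$. This is because, on
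the flat, some $j$ coordinates are determined by the others.

\emph{The exponent $d/2$.} Let $Q$ be the sum of squares, and let
$E=\{1,\ldots,L\}^d$ with $L=\lfloor\sqrt{p/(4d)}\rfloor$. Then
$|E|\gg_dp^{d/2}$. All distances are integers in $[0,p/4]$, so
$|\cT_k(E)|\le(p/4+1)^{t_k}$. By \eqref{eq:rad}, a flat of rank at most $r$ has
codimension at least $(d-r)/2$. For any fixed $r$ and every $d\ge r+6$, such a
flat contains only $O_d(p^{-3/2}|E|)$ points of $E$. Thus
Theorem~\ref{thm:main} fails for exponents below $d/2$, whatever value
independent of $d$ is given to $r$. Since $E$ is $\frac13$-spread for large
$p$, the term $d/2$ in Theorem~\ref{thm:spread}(b) is also necessary.

\emph{The size of the quotient.} Let $k\ge3$, $1\le m\le k-2$, and $0<b<1/k$.
Let $V$ be the orthogonal sum of $w$ hyperbolic planes and of $\Fp^{k-1}$ and
$\Fp^m$ with their standard forms. Let $U$ be a maximal totally isotropic
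subspace of the hyperbolic part, and put
\[
 E=U\times\Fp^{k-1}\times\{1,\ldots,L\}^m,\qquad L=\lfloor p^{b/m}\rfloor .
\]
Then $|E|\asymp p^{w+k-1+b}$, and this exponent is at least $(d+1)/2+b$. Each
Gram matrix of $E$ is the sum of a singular matrix and one of $O(p^{kb})$
matrices coming from the last factor. Hence
$|\cT_k(E)|\ll p^{t_k-1+kb}=o(p^{t_k})$.

If $\eps<b/m$ and $p$ is large, then every $E'\subset E$ with
$|E'|\ge p^{-\eps}|E|$ spans $U\times\Fp^{k-1}\times\Fp^m$. For any flat
$A\supset E'$, the fibers of $\pi_A$ on $E'$ then lie in cosets of $U$, so
$|\pi_A(E')|\gg p^{k-1+b-\eps}$. Therefore the exponent $k$ in
Theorem~\ref{thm:structure} cannot be replaced by a number below $k-1+1/k$.

\emph{Fields of square order.} Let $q=p^2$, let $Q$ be the sum of squares on
$\F_q^d$, and put $E=\F_q^{\,j}\times\Fp^{\,d-j}$ with $2\le j<(k+1)/4$ and
$d\ge2k$. Then $|E|=q^{(d+j)/2}\ge q^{d/2+1}$, and a flat of codimension $i$
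contains at most $q^{-i/2}|E|$ points of $E$. Each Gram matrix is the sum of
the Gram matrix of $k$ vectors in $\F_q^{\,j}$ and a symmetric matrix over
$\Fp$. Hence
\[
 |\cT_k(E)|\le q^{jk+t_k/2}=o(q^{t_k}).
\]
For $k\ge8$ and large $d$, this contradicts the analogues over $\F_q$ of
Theorems~\ref{thm:main}, \ref{thm:structure}, and~\ref{thm:spread}. Over these
fields the threshold exceeds $d/2$ by a constant multiple of $k$, even for
spread sets.

\end{document}
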